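\documentclass[11pt, letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{algorithmic, algorithm}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Cn}{\mathcal{C}(n)}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}

\title{A Single-Invariant Proof for Universal Parametric Constrained Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Constrained codes turn arbitrary data into words that a channel can carry. Bar-Lev, Kobovich, Leitersdorf, and Yaakobi gave a universal encoder that applies an injective step function until the constraint holds. They proved that it always converges, that it can be decoded, and that with $r$ redundancy symbols over an alphabet $\Sigma$ it averages at most $\abs{\Sigma}^r$ iterations. Their analysis makes three arguments about a directed graph, one for each guarantee.

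In this paper, we obtain all three guarantees from \emph{one} loop invariant: if the encoder is interrupted after $i$ iterations, the decoder recovers the input in exactly $i$ iterations. The current word therefore determines both the input and the elapsed time, so the number of words bounds the total length of all runs. No separate argument is needed to exclude cycles or to keep runs apart. The algorithms are unchanged, no hypothesis is added, and the count gives the tight bound $\abs{\Sigma}^r-1$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Storage and communication systems often work reliably only on words that avoid certain patterns, and constrained coding studies how to map data to such words~\cite{MRS}. When the forbidden patterns form a fixed finite list, state splitting provides a general solution~\cite{ACH}. When they depend on the word length, as in a ban on zero runs of logarithmic length, the constraint is called \emph{parametric}. A common technique in this case is sequence replacement~\cite{WI,LY}, which repairs one violation at a time. A repair can create new violations, so these encoders are usually built around a measure of progress suited to the constraint.

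Bar-Lev, Kobovich, Leitersdorf, and Yaakobi~\cite{BKLY}, extending their work on periodicity~\cite{KLBY}, showed that no such measure has to be designed. It is enough that the repair step be injective and never produce a starting word. This is the main theorem of~\cite{BKLY}, stated there as Construction~1 and proved through Theorems~1 and~2, Lemma~1, and Corollary~1. All the codes of that paper rest on it, as do later codes such as those of Sun and Ge~\cite{SG}. The proof first shows that no cycle of the transition graph is reachable from a starting word. It then verifies the decoder on the transposed graph, and finally bounds the average time by noting that different inputs follow disjoint paths.

The mechanism behind the theorem is classical. Iterating an injection until it leaves a set is the bijective subtraction underlying the Garsia--Milne involution principle~\cite{GM,FP}. Doyle~\cite{Doyle} gives a brief account, in which termination and injectivity are asserted rather than derived in detail, and Ekhad and Zeilberger~\cite{EZ} record the bound on the total path length as an observation. For permutations, the same iteration is cycle walking~\cite{BR}, whose average cost is governed by Kac's recurrence lemma~\cite{Kac}.

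In this work, we observe that \emph{verifying the decoder already proves the rest of the theorem}, provided that this is done first and for intermediate words as well as codewords. The ingredients are not new. Tracing a point back along an injection appears in K\"onig's proof of the Schr\"oder--Bernstein theorem~\cite{Konig}, and Sipser~\cite{Sipser} avoids infinite loops by exploring a computation backwards. The distinctness of the visited states underlies the usual proof of Kac's lemma. Bounding a running time by recovering information from the state of an algorithm is the idea of Moser's entropy compression~\cite{Moser,Tao}. Our contribution is to arrange these ideas into a shorter proof, which we have not seen given for this theorem:
\begin{enumerate}
    \item \textbf{Single Invariant:} Theorem~\ref{the:main} derives convergence, correct decoding, and the average bound from one induction and one count. It relies on no external result.
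    \item \textbf{Full Strength:} The proof covers every alphabet, redundancy, starting set, and step function allowed in~\cite{BKLY}, and gives the stated time complexity for both algorithms.
\end{enumerate}

Section~\ref{sec:universal} recalls the construction, proves the theorem, and recovers its general extensions. Section~\ref{sec:conclusion} concludes.

\section{Universal Framework}
\label{sec:universal}

We first fix notation and recall the algorithms of~\cite{BKLY}. We then give the proof and compare it with the earlier approaches.

\subsection{Parametric Channel Constraints}

Let $\Sigma$ be a finite alphabet and let $n=k+r$. For $A\subseteq\Sigma^n$, write $\overline{A}=\Sigma^n\setminus A$, and let $\ind_A$ be the indicator function of $A$.

\begin{definition}[Parametric Channel Constraint]
A parametric constraint $\mathcal{C}$ specifies, for each length $n$, a set $\Cn\subseteq\Sigma^n$ of admissible words.
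\end{definition}

\begin{definition}[Channel Encoder and Decoder]
An encoder with redundancy $r$ is a map $f_k:\Sigma^k\to\Cn$. A decoder for it is a procedure $g_k$ that returns $\x$ on input $f_k(\x)$, for every $\x\in\Sigma^k$.
\end{definition}

Averages are taken over a uniform $\x\in\Sigma^k$, with the decoder run on $f_k(\x)$.

\subsection{The Construction}

The encoder places its input in a set $S$ of starting words and steps forward until it reaches $\Cn$. The decoder steps backward until it reaches $S$.

\begin{construction}[Universal~\cite{BKLY}]
\label{const:universal}
Let $\Cn\subseteq\Sigma^n$ be a constraint, and suppose we are given:
\begin{enumerate}
    \item a set $S\subseteq\Sigma^n$, and the indicators $\ind_S$ and $\ind_{\Cn}$;
    \item an injection $\psi:\Sigma^k\to S$;
    \item an injection $\varphi:\overline{\Cn}\to\overline{S}$.
\end{enumerate}
The encoder $f_k$ is Algorithm~\ref{alg:encoder} and the decoder $g_k$ is Algorithm~\ref{alg:decoder}, where $\psi^{-1}$ and $\varphi^{-1}$ are defined on the images of $\psi$ and $\varphi$.
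\end{construction}

The statement in~\cite{BKLY} also lists the condition $\abs{\Cn}\geq\abs{S}\geq\abs{\Sigma}^k$. It is implied by the existence of the two injections, and we do not use it.

\begin{algorithm}[ht]
\caption{Encoder $f_k$ of~\cite{BKLY}}
\label{alg:encoder}
\begin{algorithmic}[1]
    \REQUIRE $\x\in\Sigma^k$.
    \STATE $\y\gets\psi(\x)$
    \WHILE{$\y\notin\Cn$}
        \STATE $\y\gets\varphi(\y)$
    \ENDWHILE
    \RETURN $\y$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Decoder $g_k$ of~\cite{BKLY}}
\label{alg:decoder}
\begin{algorithmic}[1]
    \REQUIRE $\y\in\Sigma^n$.
    \WHILE{$\y\notin S$}
        \STATE $\y\gets\varphi^{-1}(\y)$
    \ENDWHILE
    \RETURN $\psi^{-1}(\y)$
\end{algorithmic}
\end{algorithm}

The decoder never consults $\Cn$, so it may be started on a word that violates the constraint. On an arbitrary word it might loop or call an undefined inverse. The proof below shows that neither happens on any word that the encoder ever holds.

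\subsection{Convergence and Time Complexity}
\label{sec:convergence}

We now prove the three guarantees together. An \emph{iteration} is one execution of the body of a while loop.

\begin{theorem}
\label{the:main}
In Construction~\ref{const:universal}:
\begin{enumerate}
    \item[(a)] on every $\x\in\Sigma^k$, the encoder stops after a finite number $t(\x)$ of iterations, and $f_k(\x)\in\Cn$;
    \item[(b)] on $f_k(\x)$, the decoder returns $\x$ after exactly $t(\x)$ iterations;
    \item[(c)] $\sum_{\x\in\Sigma^k}\bigl(t(\x)+1\bigr)\leq\abs{\Sigma}^n$; that is, the average of $t(\x)$ is at most $\abs{\Sigma}^r-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show by induction on $i$ that
\begin{equation}
\parbox{0.8\linewidth}{\emph{if the encoder on input $\x$ holds $\y$ after $i$ iterations, then the decoder on input $\y$ returns $\x$ after exactly $i$ iterations.}}
\tag{$*$}\label{eq:invariant}
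\end{equation}
For $i=0$ we have $\y=\psi(\x)\in S$, so the decoder skips its loop and returns $\x$. Suppose that \eqref{eq:invariant} holds for $i$ and that the encoder moves on from $\y$ to $\varphi(\y)$. Since $\varphi(\y)\notin S$, the decoder on $\varphi(\y)$ takes one iteration to go back to $\y$, and then $i$ more to return $\x$. This proves~\eqref{eq:invariant}.

By~\eqref{eq:invariant}, the word $\y$ determines both $\x$ and $i$, so at most $\abs{\Sigma}^n$ pairs $(\x,i)$ occur in all runs of the encoder together. Hence every run stops, which it can do only in $\Cn$, and the run on $\x$ accounts for $t(\x)+1$ of these pairs. This gives (a) and (c). Part (b) is~\eqref{eq:invariant} with $i=t(\x)$.
\end{proof}

\begin{corollary}
\label{cor:time}
If each of $\varphi,\varphi^{-1},\ind_S,\ind_{\Cn}$ is computable in time $T(n)$, then encoding and decoding take $O(\abs{\Sigma}^r\cdot T(n))$ time on average.\footnote{As in~\cite{BKLY}, this does not charge for the single call to $\psi$ or $\psi^{-1}$. The same bound covers that call whenever it also takes time $O(T(n))$.}
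\end{corollary}

\begin{proof}
Each algorithm makes $t(\x)+1$ membership tests and $t(\x)$ calls to $\varphi$ or $\varphi^{-1}$. By Theorem~\ref{the:main}(c), this is fewer than $2\abs{\Sigma}^r$ calls on average.
\end{proof}

This completes the proof of the main theorem of~\cite{BKLY}. To see what has been saved, note that the induction for~\eqref{eq:invariant} is just the step-by-step unwinding by which~\cite[Theorem~2]{BKLY} verifies the decoder. There it is applied to a finished run, so convergence has to be proved beforehand. The unwinding never uses that the run has finished, however, and applying it at every moment removes the other two arguments:
\begin{itemize}
    \item \emph{Cycles.} The convergence proof of~\cite[Theorem~1]{BKLY} assumes an infinite run, extracts a cycle, and uses in-degrees to show that the cycle cannot be entered. Here a run cannot revisit a word because the word determines $i$.
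    \item \emph{Merging runs.} The time bound of~\cite[Lemma~1]{BKLY} returns to the in-degrees to show that paths are disjoint. Here two runs cannot meet because the word determines $\x$.
\end{itemize}
The same comparison applies to a proof by cycle walking. Such a proof extends $\varphi$ to a permutation of $\Sigma^n$, decomposes it into cycles, and checks that the runs are disjoint arcs ending in $\Cn$. It must then still verify that the decoder retraces each arc, which is the only step that we keep.

The bound in Theorem~\ref{the:main}(c) extends the bound $\abs{\Sigma}-1$ obtained in~\cite{KLBY} for the periodicity encoder, where $r=1$. It is tight for all $k$ and $r$. Indeed, read the last $r$ symbols of a word as a counter in $\{0,\ldots,\abs{\Sigma}^r-1\}$. Let $S$ consist of the words with counter $0$, and $\Cn$ of those with counter $\abs{\Sigma}^r-1$. If $\psi$ appends a zero counter and $\varphi$ increments the counter, then every run has exactly $\abs{\Sigma}^r-1$ iterations.

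\subsection{General Extensions}

The local and global codes of~\cite{BKLY} use the main theorem through two special cases: one redundancy symbol (Construction~2 there) and intersections of constraints (Construction~3 there). For completeness we recover both, using the reductions of that paper; the first is the case $m=1$ below. Assume that $0,1\in\Sigma$.

\begin{corollary}[\cite{BKLY}]
Let $\mathcal{C}_1(n),\ldots,\mathcal{C}_m(n)\subseteq\Sigma^n$, let $s=\lceil\log_{\abs{\Sigma}}m\rceil\leq n-1$, and let $\xi_j:\overline{\mathcal{C}_j(n)}\to\Sigma^{n-1-s}$ be injective for each $j$. Then $\Cn=\bigcap_j\mathcal{C}_j(n)$ has an encoder and decoder with one redundancy symbol that average at most $\abs{\Sigma}-1$ iterations. Each iteration uses $O(m)$ membership tests and one evaluation of some $\xi_j$ or $\xi_j^{-1}$.
\end{corollary}

\begin{proof}
Fix distinct labels $\mathbf{p}_1,\ldots,\mathbf{p}_m\in\Sigma^s$. Let $S$ be the set of words ending in $1$, and put $\psi(\x)=\x1$ for $\x\in\Sigma^{n-1}$. For $\y\notin\Cn$, put $\varphi(\y)=\xi_j(\y)\,\mathbf{p}_j\,0$, where $j$ is the least index with $\y\notin\mathcal{C}_j(n)$. This word lies outside $S$. Its label identifies $j$, after which $\xi_j^{-1}$ recovers $\y$, so $\varphi$ is injective. Now apply Theorem~\ref{the:main} with $r=1$.
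\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The universal encoder of Bar-Lev, Kobovich, Leitersdorf, and Yaakobi converges even though a repair need not reduce the number of violations. We have shown that its whole analysis follows from the correctness of the decoder on intermediate words. Each step preserves the decoder's output and raises the decoder's iteration count by exactly one. Every step of every run therefore uses up a new word of $\Sigma^n$, which gives convergence and the tight average bound at once.

\end{document}
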